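\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\EZ}{\mathcal{EZ}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tends}{\rightsquigarrow}
\newcommand{\ov}{\overline}

\begin{document}
\title[Boundaries of Lattices and Amenable Groups]{Boundaries of Uniform Lattices and Elementary Amenable Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $\EZ$-structure gives a group a boundary on which it acts, much as hyperbolic and CAT(0) groups act on theirs. It is a long-standing problem to decide which groups have one. We solve this problem for two classical families. Every uniform lattice in a Lie group with finitely many components admits an $\EZ$-structure on a closed ball. An elementary amenable group admits an $\EZ$-structure if and only if it is virtually of Type F. In particular, all virtually polycyclic groups admit one.
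\end{abstract}
\maketitle

\section{Introduction}

Bestvina \cite{Bes96} isolated the features common to the Gromov boundary of a hyperbolic group and the visual boundary of a CAT(0) group. A $\cZ$-structure on $G$ consists of a geometric action on a contractible space $X$, together with a compactification that can be pushed instantly into $X$ and in which the translates of a compact set shrink as they go to infinity. Farrell and Lafont \cite{FaLa05} speak of an $\EZ$-structure when the action extends to the compactification, and they deduce the Novikov conjecture for torsion-free groups that have one. Most known examples come from some form of nonpositive curvature \cite{BeMe91,Dah03,OsPr09}.

The Baumslag-Solitar groups are an exception. They act on the product of a line and a tree with exponential distortion along the line. Guilbault, Moran and Tirel \cite{GMT19} conjugated the action by a $\log\log$ compression of the line, after which the distortion cannot be seen from the boundary. Guilbault, Moran and Schreve \cite{GMS22} extended this to graphs of nonpositively curved manifolds, with equivariance in the flat and negatively curved cases. Guilbault, Healy and Pietsch \cite{GHP24} treated semidirect products $G\rtimes_\phi\Z$, and obtained $\cZ$-structures on poly-$\Z$ groups and on groups of polynomial growth. Their equivariant theorem requires $\phi$ to extend over the boundary of $G$, which an induction along a poly-$\Z$ series does not provide. To our knowledge, the existence of $\EZ$-structures has remained open for polycyclic groups, and hence for uniform lattices and for solvable groups of Type F. We settle all three cases.

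\begin{theorem}[$\EZ$-Structures on Uniform Lattices]\label{thm:lie}
Let $G$ be a Lie group with finitely many components and $K$ a maximal compact subgroup. Then $G/K$ can be identified $K$-equivariantly with the open unit ball of an orthogonal representation of $K$ in such a way that
\begin{enumerate}
\item the action of $G$ extends to a continuous action on the closed ball, and
\item for each compact $C\subseteq G/K$, the Euclidean diameter of $gC$ tends to $0$ as $g\to\infty$.
\end{enumerate}
In particular, every discrete cocompact subgroup of $G$ admits an $\EZ$-structure whose boundary is a sphere.
\end{theorem}

Thus every such Lie group has an analog of the Poincar\'e ball. For elementary amenable groups, a class containing all virtually solvable groups, we obtain a complete answer. A group has \emph{Type F} if it has a finite $K(G,1)$ complex.

\begin{theorem}[$\EZ$-Structures on Elementary Amenable Groups]\label{thm:amenable}
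For an elementary amenable group $G$, the following are equivalent.
\begin{enumerate}
\item $G$ admits an $\EZ$-structure.
\item $G$ admits a $\cZ$-structure.
\item $G$ is virtually of Type F.
\end{enumerate}
If they hold and $G$ has Hirsch length $n$, the boundary can be taken to be $S^{n-1}$ when $G$ is virtually polycyclic, and the join of $S^{n-2}$ with a Cantor set otherwise.
\end{theorem}

The same argument handles many extensions.

\begin{theorem}\label{thm:extension}
Let $G$ be a group of Type F and $H$ a normal subgroup that is hyperbolic or virtually polycyclic. If $G/H$ admits an $\EZ$-structure, then so does $G$.
\end{theorem}

This applies, for example, to all surface-by-surface groups and all extensions of one finitely generated free group by another, whatever the monodromy.

The proofs use the compression of \cite{GMT19}, with two changes. First, we view both the nullity condition and equivariance as statements about the behavior of a relation at infinity. A sufficiently strong compression corrects countably many relations at once, however fast their distortion grows. Second, we compress both factors of the product, so the symmetries need only act coarsely on each. We can then carry invariance under a larger, ambient group through an induction.

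\section{Background}

\subsection{$\cZ$-Structures}

All spaces, including compactifications, are locally compact, separable and metrizable. For a compactification $\ov Y$ of $Y$ we write $\partial Y=\ov Y-Y$. It is a \emph{$\cZ$-compactification} if there is a homotopy $\Theta_t:\ov Y\to\ov Y$ with $\Theta_0=\id$ and $\Theta_t(\ov Y)\subseteq Y$ for $t>0$. A $\cZ$-compactification of an absolute retract (AR) is an AR; see \cite{GuMo19}.

\begin{definition}
A \emph{$\cZ$-structure} on a group $G$ consists of a proper metric AR $X$ on which $G$ acts geometrically (properly, cocompactly and isometrically), and a $\cZ$-compactification $\ov X$ satisfying the \emph{nullity condition}: for each compact $C\subseteq X$ and $\epsilon>0$, only finitely many translates $gC$ have diameter greater than $\epsilon$ in a fixed metric on $\ov X$. It is an \emph{$\EZ$-structure} if the action extends to $\ov X$.
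\end{definition}

This is Dranishnikov's version of the definition \cite{Dra06}, which permits torsion. The boundary $\partial X$ is always finite-dimensional \cite{Mor16}.

A map of metric spaces is \emph{controlled} if for each $R$ there is $R'$ such that points at distance at most $R$ have images at distance at most $R'$. It is a \emph{coarse embedding} if the converse holds as well.

A contractible proper metric space $Y$ with a cocompact isometric action is \emph{uniformly contractible}: each $R$-ball contracts in the concentric ball of a radius depending only on $R$. Induction over skeleta then gives two standard facts about a finite-dimensional simplicial complex $P$.
\begin{itemize}
\item[(U1)] Every map $P^{(0)}\to Y$ extends over $P$ so that the diameter of the image of a simplex is bounded in terms of the diameter of the image of its vertex set.
\item[(U2)] Two maps $P\to Y$ at bounded distance, under which simplices have uniformly bounded images, are joined by a homotopy with uniformly bounded tracks.
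\end{itemize}

\subsection{Relations at infinity}

A relation $E\subseteq Y\times Y$ is \emph{proper} if, for each compact $C$, the points related in either order to a point of $C$ lie in a compact set.

\begin{definition}
Let $\ov Y$ be a compactification and $\Phi$ a closed subset of $\partial Y\times\partial Y$. We write $E\tends\Phi$ if the closure of $E$ in $\ov Y\times\ov Y$ lies in $(Y\times Y)\cup\Phi$.
\end{definition}

Such a relation $E$ is proper. We identify maps with their graphs. A homeomorphism $g$ of $Y$ then extends over $\ov Y$ by a homeomorphism $\hat g$ of $\partial Y$ exactly when $g\tends\hat g$.

Call a compactification of a proper metric space \emph{small} if
\[
\{(y,y')\mid d(y,y')\le R\}\tends\id\qquad\text{for every }R.
\]
For a geometric action this is equivalent to the nullity condition, since every pair of points at distance at most $R$ lies in a translate of one compact set. In a small compactification, the statement $E\tends\Phi$ survives moving the pairs of $E$ by a uniformly bounded amount.

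\subsection{Pulling back a boundary}

We use the following criterion of Bestvina and Mess.

\begin{proposition}[{\cite[Proposition 2.1]{BeMe91}}]\label{prop:BM}
Let $\ov X$ be a finite-dimensional compactification of an ANR $X$. Suppose that for each $k\geq0$, each $z\in\partial X$ and each neighborhood $U$ of $z$, there is a neighborhood $V$ of $z$ such that every map $S^k\to V\cap X$ is null-homotopic in $U\cap X$. Then $\ov X$ is a $\cZ$-compactification.
\end{proposition}

The next lemma is a form of the boundary swapping of \cite{Bes96,GuMo19} in which the comparison map need not be a coarse equivalence.

\begin{lemma}\label{lem:pullback}
Let $\ov Y$ be a $\cZ$-compactification of a metric AR $Y$, with $\partial Y$ finite-dimensional. Let $X$ be a contractible, locally finite, finite-dimensional simplicial complex, and $f:X\to Y$ a proper map. Suppose that each $y\in Y$ is assigned sets $B(y,1)\subseteq W_0(y)\subseteq W_1(y)\subseteq\cdots\subseteq Y$ such that, for all $k$ and $y$,
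\begin{enumerate}
\item[(a)] $\{(y_1,y_2)\mid y_2\in W_k(y_1)\}\tends\id$;
\item[(b)] $f^{-1}(W_0(y))\neq\varnothing$;
\item[(c)] $f^{-1}\big(\bigcup_{y'\in W_0(y)}W_k(y')\big)$ contracts in $f^{-1}(W_{k+1}(y))$.
\end{enumerate}
Then $X$ has a $\cZ$-compactification with boundary $\partial Y$, in which $E\tends\Phi$ whenever $(f\times f)(E)\tends\Phi$.
\end{lemma}

\begin{proof}
Let $X^+$ be the one-point compactification, and let $\ov X\subseteq X^+\times\ov Y$ be the union of the graph of $f$ with $\{\infty\}\times\partial Y$. It is compact because $f$ is proper, and finite-dimensional by the countable sum theorem. A sequence $x_n$ in $X$ converges to $z\in\partial Y$ exactly when $f(x_n)$ does. This gives the statement about relations. By (a) and (b), $X$ is dense.

Fix $k$ and a neighborhood $U$ of $z\in\partial Y$ in $\ov Y$. By (a), there is an open neighborhood $U'$ of $z$ with $W_{k+1}(y)\subseteq U$ for all $y\in U'\cap Y$. Choose a neighborhood $V$ of $z$ that contracts in $U'$. Given $\alpha:S^k\to f^{-1}(V)$, the map $f\alpha$ extends to a map $\beta:D^{k+1}\to U'$. Pushing slightly by $\Theta_t$, we may assume that $\beta$ has image in $U'\cap Y$.

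Triangulate the disk so that $\operatorname{diam}\beta(\tau)<1$ for each simplex $\tau$, and pick $y_\tau\in\beta(\tau)$. We extend $\alpha$ over the skeleta so that $f\alpha(\tau)\subseteq W_j(y_\tau)$ for each $j$-simplex $\tau$. This already holds for simplices in $S^k$, and (b) takes care of the other vertices. If $\tau'$ is a face of $\tau$, then $y_{\tau'}\in W_0(y_\tau)$, so (c) gives the inductive step. The resulting disk lies in $f^{-1}(U)$, and Proposition \ref{prop:BM} applies.
\end{proof}

\section{Compressing a product}

Tirel \cite{Tir11} compactified a product by the join of the two boundaries, using slopes defined by proper functions adapted to the $\cZ$-set homotopies. Slopes of this kind were used to absorb distortion in \cite{GHP24}. We need considerable freedom in choosing the functions, so we give the construction in full.

\subsection{Slowly growing functions}

The function $\rho$ below takes the place of $\log\log$ in \cite{GMT19}.

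\begin{lemma}\label{lem:slow}
Let $\ov Y$ be a $\cZ$-compactification of a noncompact AR. For each integer $l\ge1$, let $R_l$ be a proper relation on $Y$ and $D_l\subseteq Y$ a compact set. Then there are a continuous function $\rho:\ov Y\to[1,\infty]$ with $\rho^{-1}(\infty)=\partial Y$, and a homotopy $\pi_s:\ov Y\to\ov Y$, $s\in[0,\infty]$, from a constant map to the identity, such that
\begin{enumerate}
\item $|\rho(\pi_s(y))-\min\{s,\rho(y)\}|\le2$ for all $y\in\ov Y$ and $s<\infty$;
\item if $(y,y')\in R_l$ and $\min\{\rho(y),\rho(y')\}<l$, then $\max\{\rho(y),\rho(y')\}\le l+1$;
\item $\rho\le l+1$ on $D_l$.
\end{enumerate}
If $Y$ is a Euclidean space, we can take $\rho(y)=1+\kappa(|y|)$ for a homeomorphism $\kappa$ of $[0,\infty)$.
\end{lemma}

\begin{proof}
Since $Y$ is contractible, we may assume that the homotopy $\Theta_t$, $t\in[0,1]$, ends at a constant map. Let $C_0=\varnothing$, let $C_1$ be a point, and let $t_0=1$. Given $t_{l-1}$ and a compact set $C_l$ whose interior contains $C_{l-1}$, choose $t_l\in(0,t_{l-1}/2)$ with
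\[
\Theta\big((\ov Y-C_l)\times[0,t_l]\big)\cap C_{l-1}=\varnothing.
\]
Then choose a compact set $C_{l+1}\subseteq Y$ whose interior contains $D_l$, the points $R_l$-related in either order to points of $C_l$, and the sets $\Theta(C_l\times[0,1])$ and $\Theta(\ov Y\times[t_l,1])$. Do this so that the $C_l$ exhaust $Y$.

Let $u_l:\ov Y\to[0,1]$ be continuous, equal to $0$ on $C_l$ and to $1$ outside $C_{l+1}$. Put $\rho=1+\sum_{l\geq 1}u_l$. Then $\rho\le l$ on $C_l$ and $\rho\ge l$ outside $C_l$, which gives (2) and (3). Put $\pi_s=\Theta_{t(s)}$, where $t(s)$ is piecewise linear with $t(l)=t_l$, and $t(\infty)=0$.

To prove (1), let $m=\min\{s,\rho(y)\}$. If $l>m$, then $t(s)\ge t_l$ or $y\in C_l$, so $\pi_s(y)\in C_{l+1}$. If $2\le l<m$, then $t(s)\le t_l$ and $y\notin C_l$, so $\pi_s(y)\notin C_{l-1}$. Hence $m-2\le\rho(\pi_s(y))\le m+2$.

In the Euclidean case, take $C_1=\{0\}$, take the other $C_l$ to be round balls, and interpolate linearly in the radius.
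\end{proof}

\subsection{The compression theorem}

Write points of a join as $[\xi,\eta,\theta]$ with $\theta\in[0,1]$, where $\eta$ is ignored at $\theta=0$ and $\xi$ is ignored at $\theta=1$. For nonempty closed relations $\Phi$ on $\partial F$ and $\Psi$ on $\partial B$, put
\[
\Phi*\Psi=\big\{([\xi,\eta,\theta],[\xi',\eta',\theta])\mid(\xi,\xi')\in\Phi,\ (\eta,\eta')\in\Psi,\ \theta\in[0,1]\big\}.
\]
For homeomorphisms this is the usual join.

Given a relation $E$ on $F\times B$, let $E^B$ be its projection to $B\times B$. For $C\subseteq B$, let $E^F(C)$ be the set of pairs $(y,y')$ such that $((y,b),(y',b'))\in E$ for some $b\in C$ and $b'\in B$.

\begin{theorem}\label{thm:compress}
Let $\ov F$ and $\ov B$ be $\cZ$-compactifications of noncompact ARs. Let $E_1,E_2,\dots$ be relations on $F\times B$, and let $\Phi_i$ and $\Psi_i$ be nonempty closed relations on $\partial F$ and $\partial B$ with
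\[
E_i^B\tends\Psi_i\qquad\text{and}\qquad E_i^F(C)\tends\Phi_i\ \text{ for every compact }C\subseteq B.
\]
Then $F\times B$ has a $\cZ$-compactification with boundary $\partial F*\partial B$ in which $E_i\tends\Phi_i*\Psi_i$ for all $i$.

If $F$ and $B$ are radially compactified Euclidean spaces, this compactification can be taken to be the pullback of the radial compactification of $F\oplus B$ under a homeomorphism of the form
\[
(y,b)\mapsto\big(\kappa(|y|)\,y/|y|,\ \mu(|b|)\,b/|b|\big).
\]
\end{theorem}

Note that no uniformity in $C$ is assumed.

\begin{proof}
\emph{Step 1: The two functions.} Apply Lemma \ref{lem:slow} to $B$ with $R_l=\bigcup_{i\le l}E_i^B$ and $D_l=\varnothing$, obtaining $\rho_B$ and $\pi^B_s$. The sets $B_l=\{\rho_B\le l^2\}$ are compact.

Fix a metric on $\ov F\times\ov F$. By hypothesis, there are compact sets $D_l\subseteq F$ such that, for $i\le l$, every $(y,y')\in E_i^F(B_l)$ with $y\notin D_l$ lies within $1/l$ of $\Phi_i$. Apply Lemma \ref{lem:slow} to $F$ with these sets and with $R_l=\bigcup_{i\le l}E_i^F(B_l)$, obtaining $\rho_F$ and $\pi^F_s$. For a point $(y,b)$ write
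\[
u=\rho_F(y),\qquad v=\rho_B(b),\qquad r=u+v,\qquad\theta=v/r.
\]

\emph{Step 2: The compactification.} Inside $(F\times B)^+\times(\ov F*\ov B)$, take the union of the graph of $(y,b)\mapsto[y,b,\theta]$ with $\{\infty\}\times(\partial F*\partial B)$. Set $r=\infty$ on the second piece. If $r_n\to\infty$ and $\theta_n\to\theta$, then $u_n\to\infty$ when $\theta<1$, and $v_n\to\infty$ when $\theta>0$. So this union is closed, hence compact. A sequence converges to $[\xi,\eta,\theta]$ exactly when
\[
r_n\to\infty,\qquad\theta_n\to\theta,\qquad y_n\to\xi\text{ if }\theta<1,\qquad b_n\to\eta\text{ if }\theta>0.
\]
The last assertion of the theorem follows from this description and the last assertion of Lemma \ref{lem:slow}.

For $T<\infty$ define
\[
P_T[y,b,\theta]=\big(\pi^F_{(1-\theta)T}(y),\ \pi^B_{\theta T}(b)\big)\in F\times B.
\]
Since $\pi_0^F$ and $\pi_0^B$ are constant, this is well defined and continuous on the join, and therefore on our compact space. Let $P_\infty$ be the identity. Continuity at $T=\infty$ is clear at points of $F\times B$, where $0<\theta<1$.

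Suppose $w_n\to[\xi,\eta,\theta]$ and $T_n\to\infty$ through finite values. Put $m_n=\min\{T_n,r_n\}$, so $m_n\to\infty$. By Lemma \ref{lem:slow}(1), the values of $u$ and $v$ at $P_{T_n}(w_n)$ are within $2$ of $(1-\theta_n)m_n$ and $\theta_nm_n$. So the values of $r$ there tend to $\infty$, and the values of $v/r$ tend to $\theta$. If $\theta<1$, then $(1-\theta_n)T_n\to\infty$, so the $F$-coordinate tends to $\xi$. Likewise the $B$-coordinate tends to $\eta$ if $\theta>0$. Thus $P_{T_n}(w_n)\to[\xi,\eta,\theta]$, and we have a $\cZ$-compactification.

\emph{Step 3: The relations.} Each $E_i$ is proper, because $E_i^B$ and all the $E_i^F(C)$ are. It remains to consider pairs $((y_n,b_n),(y_n',b_n'))\in E_i$ converging to a pair of boundary points $([\xi,\eta,\theta],[\xi',\eta',\theta'])$.

Lemma \ref{lem:slow}(2) for $B$ gives $|v_n-v_n'|\le i+2$. For $F$, apply it with the least integer $l$ satisfying $l>\min\{u_n,u_n'\}$, $l\ge i$ and $l^2\ge v_n$. This gives
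\[
|u_n-u_n'|\le\sqrt{v_n}+i+2.
\]
Both differences are $o(r_n)$, so $\theta'=\theta$.

If $\theta>0$, then $(b_n,b_n')\to(\eta,\eta')$, so $(\eta,\eta')\in\Psi_i$. If $\theta<1$, then $u_n\to\infty$ and $v_n=O(u_n)$. Put $l_n=\lceil u_n\rceil-2$. For large $n$ we have $l_n\ge i$ and $v_n\le l_n^2$. Also $y_n\notin D_{l_n}$, by Lemma \ref{lem:slow}(3). Hence $(y_n,y_n')$ is within $1/l_n$ of $\Phi_i$, and $(\xi,\xi')\in\Phi_i$.
\end{proof}

\section{$\EZ$-Structures on Uniform Lattices}

We use the following facts about a Lie group $G$ with finitely many components \cite[Chapter XV, \S3]{Hoc65}. Every compact subgroup lies in a maximal one $K$, any two of these are conjugate, and $G/K$ is diffeomorphic to a Euclidean space. If $N$ is a closed connected normal subgroup, then $KN/N$ is maximal compact in $G/N$. The induction below resembles the one in Kasparov's construction of dual Dirac elements \cite{Kas88}.

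\begin{proof}[Proof of Theorem \ref{thm:lie}]
Put $X=G/K$, and for compact $C\subseteq X$ put $N_C=\bigcup_{g\in G}gC\times gC$. We must identify $X$ with an orthogonal $K$-representation so that the action extends continuously to the radial compactification and $N_C\tends\id$ for all $C$. We use induction on $\dim X$, the case of a point being trivial. Dividing by the kernel of the action, we may assume that $G$ has no nontrivial compact normal subgroup.

\medskip
\noindent\underline{Case 1:} \emph{$G$ has a closed normal subgroup $A\cong\R^k$ with $k\ge1$.}

By induction, $B=G/AK$ has been identified with a $K$-representation as required for the group $G/A$. The projection $p:X\to B$ is a principal $A$-bundle. Its sections form a nonempty affine space, so averaging over $K$ gives a $K$-equivariant section $\sigma$. Identify $A\times B$ with $X$ by $(a,b)\mapsto a\,\sigma(b)$. The action becomes
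\[
g(a,b)=\big(\operatorname{Ad}(g)a+c(g,b),\ gb\big),
\]
where $c$ is continuous and vanishes for $g\in K$. Give $A$ a $K$-invariant inner product. Then $G$ acts on the sphere $\partial A$ through $\operatorname{Ad}$, and hence on $\partial A*\partial B$. We consider two countable families of relations.

The first consists of the $N_C$, for $C$ in an exhaustion of $X$ by compact sets. By induction, $N_C^B\tends\id$. Let $C'\subseteq B$ be compact. Since $G/A$ acts properly on $B$, the elements $g$ with $g\,p(C)\cap C'\ne\varnothing$ lie in $AQ$ for some compact $Q\subseteq G$. Each such $gC$ lies in an $A$-translate of the compact set $QC$. So the pairs in $N_C^A(C')$ are a bounded distance apart, and $N_C^A(C')\tends\id$.

The second consists of the relations $E_Q=\{(x,gx)\mid x\in X,\ g\in Q\}$, where $Q$ runs over countably many nonempty compact sets whose interiors form a basis for $G$. By induction, $E_Q^B\tends\{(\eta,g\eta)\mid g\in Q\}$. Since $c$ is bounded on $Q\times C'$, also $E_Q^A(C')\tends\{(\xi,g\xi)\mid g\in Q\}$.

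Apply the Euclidean case of Theorem \ref{thm:compress} to both families. The compressing homeomorphism commutes with $K$, and in the new compactification $N_C\tends\id$.

Suppose $g_n\to g$ in $G$, and $x_n\in X$ converges to $[\xi,\eta,\theta]$. If $g$ is interior to $Q$, every accumulation point of $g_nx_n$ has the form $[g'\xi,g''\eta,\theta]$ with $g',g''\in Q$. Shrinking $Q$ shows that $g_nx_n\to[g\xi,g\eta,\theta]$. The action on the join is itself continuous, so the extended action is continuous.

\medskip
\noindent\underline{Case 2:} \emph{The identity component $G^0$ is semisimple with finite center.}

Then $G$ acts by isometries on $X$, which is a symmetric space of nonpositive curvature. The exponential map at the base point identifies the radial compactification of the tangent space $K$-equivariantly with the visual compactification of $X$. The latter is small, and the action extends continuously to it \cite[Chapter II.8]{BrHa99}.

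\medskip
\noindent\underline{Case 3:} \emph{$G^0$ is semisimple with infinite center.}

The center is discrete and finitely generated, so it has a characteristic subgroup $Z\cong\Z^k$ with $k\ge1$. Let $A=Z\otimes\R$, on which $G$ acts through $G/G^0$, and put
\[
G'=(A\rtimes G)/\{(-z,z)\mid z\in Z\}.
\]
This group has finitely many components. It contains $G$ as a closed subgroup, and $A$ and $G^0$ as closed normal subgroups. Moreover $G'/G^0$ is compact.

Let $K'\supseteq K$ be maximal compact in $G'$. Then $K'$ maps onto $G'/G^0$, so $G'=GK'$. By maximality of $K$ we have $G\cap K'=K$. Hence $G'/K'=X$, and we may apply the argument of Case 1 to $G'$.

\medskip
These cases are exhaustive. If the solvable radical is nontrivial, the closure of the last nontrivial term of its derived series is a connected abelian normal subgroup of $G$. Its maximal torus is normal in $G$, hence trivial, and we are in Case 1.

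Finally, a discrete cocompact subgroup acts geometrically on $X$ for a $G$-invariant Riemannian metric, and the closed ball is a $\cZ$-compactification of its interior.
\end{proof}

A proper metric space $X$ is called \emph{compressible} in \cite{GMS22} if, for each proper map $\psi:[0,\infty)\to[0,\infty)$, there are a homeomorphism $h$ of $X$ and a sublinear function $\phi$ such that sets of diameter less than $\psi(R)$ have $h$-images of diameter less than $\phi(R)$. It is left open there whether Nil and Sol are compressible. Both are.

\begin{corollary}
With any $G$-invariant Riemannian metric $d$, the space $G/K$ is compressible.
\end{corollary}

\begin{proof}
Identify $G/K$ with a Euclidean space whose radial compactification is small for $d$. We may assume that $\psi$ is increasing. Choose $0=s_0<s_1<\cdots\to\infty$ with $d(s\xi,s'\xi)\le1$ for all unit vectors $\xi$ and all $s,s'\in[s_l,s_{l+1}]$. Choose $\delta_l>0$ with $d(s\xi,s\xi')\le1$ whenever $s\le s_{l+1}$ and the unit vectors $\xi,\xi'$ are within $\delta_l$. By smallness there are $0=r_0<r_1<\cdots\to\infty$ such that, for $l\ge1$ and $d(x,x')\le\psi(l^2)$,
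\[
|x|\le r_l\implies|x'|\le r_{l+1},\qquad|x|\ge r_l\implies\big|x/|x|-x'/|x'|\big|\le\delta_l.
\]
Let $h$ be a radial homeomorphism taking radius $r_l$ to radius $s_l$.

Suppose $d(x,x')\le\psi(R)$, with $|x|\le|x'|$ and $r_l\le|x|<r_{l+1}$. Put $m=\lfloor\sqrt R\rfloor+1$. If $l<m$, then $|x'|\le r_{m+1}$, so $d(hx,hx')\le2m+1$. If $l\ge m$, then $|x'|\le r_{l+2}$ and the two directions are within $\delta_l$, so $d(hx,hx')\le3$. Take $\phi(R)=2\sqrt R+4$.
\end{proof}

\section{$\EZ$-Structures on Elementary Amenable Groups}

\subsection{Invariance under an ambient group}

Fix a countable group $\Lambda$. A subgroup $G$ is \emph{commensurated} if $G\cap\lambda G\lambda^{-1}$ has finite index in $G$ for all $\lambda\in\Lambda$. In that case, for each $\lambda$ there is a finite set $S$ with $\lambda G\subseteq GS$ and $G\lambda\subseteq SG$.

\begin{definition}
Let a commensurated subgroup $G\le\Lambda$ act cocompactly and isometrically on a proper metric space $Y$ with base point $y_0$. For $\lambda\in\Lambda$ and finite $S\subseteq\Lambda$, put
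\[
R_Y(\lambda,S)=\{(gy_0,g'y_0)\mid g,g'\in G,\ \lambda g\in g'S\}.
\]
A small compactification of $Y$ is \emph{$\Lambda$-invariant} if for each $\lambda$ there is a homeomorphism $\lambda_Y$ of $\partial Y$ such that $R_Y(\lambda,S)\tends\lambda_Y$ for all finite $S$.
\end{definition}

For $\lambda\in G$ and nonempty $S\subseteq G$, the relation $R_Y(\lambda,S)$ and the graph of $\lambda$ differ by a bounded amount. So a small compactification is $G$-invariant exactly when the action extends to it. In particular, a $G$-invariant $\cZ$-structure on $G$ is an $\EZ$-structure.

\begin{definition}
For $H\le G$, a \emph{$(G,H)$-base} is a proper metric AR $B$ with a cocompact isometric $G$-action and a base point $b_0$, such that the orbit $Gb_0$ meets each ball in a finite set and $H$ is a subgroup of finite index in the stabilizer of $b_0$.
\end{definition}

In two situations invariance is automatic.

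\begin{lemma}\label{lem:bases}
Let $H\le G$ be commensurated subgroups of $\Lambda$.
\begin{enumerate}
\item If a $(G,H)$-base $B$ is geodesic and hyperbolic, its Gromov compactification is $\Lambda$-invariant.
\item If $H$ is the kernel of a surjection $\chi:G\to\Z^k$, and $G$ acts on $\R^k$ by translations through $\chi$, then the radial compactification of $\R^k$ is $\Lambda$-invariant.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A subset of $G$ moves $b_0$ a bounded distance exactly when it lies in finitely many left cosets of $H$. If $\lambda g_i=g_i's_i$ with $s_i\in S$ for $i=1,2$, then
\[
(g_1')^{-1}g_2'=s_1(g_1^{-1}g_2)s_2^{-1}.
\]
Since $H$ is commensurated, $d(g_1b_0,g_2b_0)$ and $d(g_1'b_0,g_2'b_0)$ are therefore bounded in terms of each other. For large $S$, both projections of $R_B(\lambda,S)$ are all of $Gb_0$. So this relation is, up to bounded error, the graph of a coarse equivalence of the geodesic space $B$, that is, of a quasi-isometry. Enlarging $S$ changes it by a bounded amount. Let $\lambda_B$ be the induced homeomorphism of the Gromov boundary.

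(2) On the finite-index subgroup $G_1=G\cap\lambda^{-1}G\lambda$, consider the homomorphism $g\mapsto\chi(\lambda g\lambda^{-1})$. It kills a finite-index subgroup of $H\cap G_1$, hence all of $H\cap G_1$, and its image has finite index. So it equals $M\circ\chi$ for some $M\in GL_k(\Q)$.

Write each $g\in G$ as $g_1u$, with $g_1\in G_1$ and $u$ in a fixed finite set. If $\lambda g=g's$, then $g'=(\lambda g_1\lambda^{-1})(\lambda us^{-1})$, and the last factor lies in a finite subset of $G$. Thus $\chi(g')-M\chi(g)$ is bounded, and we may use the action of $M$ on the sphere.
\end{proof}

\subsection{The inductive step}

We use the convention that the join of a space with the empty set is that space.

\begin{theorem}\label{thm:step}
Let $H\le G$ be commensurated subgroups of $\Lambda$. Suppose that
\begin{enumerate}
\item $G$ acts geometrically and simplicially on a contractible simplicial complex $X$;
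\item $H$ has a $\Lambda$-invariant $\cZ$-structure $\ov F$;
\item some $(G,H)$-base $B$ has a small $\Lambda$-invariant $\cZ$-compactification with finite-dimensional boundary.
\end{enumerate}
Then $G$ has a $\Lambda$-invariant $\cZ$-structure $\ov X$ with boundary $\partial F*\partial B$.
\end{theorem}

\begin{proof}
If $F$ or $B$ is compact, replace it by a point. Let $x_0$, $y_0$, $b_0$ be the base points of $X$, $F$, $B$, and write $|b|=d(b,b_0)$.

\emph{Step 1: A map to the product.} Send each vertex of $X$ to $gb_0$, where $gx_0$ is a nearest orbit point, and extend by (U1). This gives a controlled map $p:X\to B$ for which $d(p(gx),gp(x))$ is uniformly bounded.

Cover $F$ by the $H$-translates of a large ball about $y_0$, and map $F$ to the nerve of this cover, which is finite-dimensional. Send the vertex $h$ of the nerve to $hx_0$ and use (U1). The composite is a continuous coarse embedding $j:F\to X$ with $d(j(hy_0),hx_0)$ bounded. In particular $pj(F)$ is bounded.

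Finally, send each vertex of $X$ to $hy_0$, where $hx_0$ is a nearest point of $Hx_0$, and extend by (U1) to $q:X\to F$.

Call $X_r=\{x\in X\mid|p(x)|\le r\}$ a \emph{slab}. The elements $g\in G$ with $|gb_0|\le r$ lie in finitely many left cosets of $H$, hence in $HU$ for a finite set $U$. So each slab lies in a bounded neighborhood of $Hx_0$. The simplices meeting $X_r$ therefore have uniformly bounded images under $q$, and $jq$ moves them a bounded distance. With (U2), we conclude:
\begin{itemize}
\item[($*$)] for each $r$, the map $q|X_r$ is a coarse embedding, and $jq|X_r$ is homotopic to the inclusion $X_r\hookrightarrow X$ with tracks bounded in terms of $r$.
\end{itemize}
In particular, $f=(q,p):X\to F\times B$ is proper.

\emph{Step 2: Boxes.} A \emph{size} is a pair $(\psi,r)$, where $\psi\ge1$ is a nondecreasing function on $[0,\infty)$ and $r\ge1$. The \emph{box} of that size about $(y,b)$ is the product of the $\psi(|b|)$-ball about $y$ with the $r$-ball about $b$. We make two claims.

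\medskip
\noindent\underline{Claim 1:} \emph{For some size, every box has nonempty preimage under $f$.}

Given $b$, choose $g$ from a fixed transversal for $G/H$ so that $d(gb_0,b)$ is uniformly bounded. Only finitely many $g$ occur while $|b|$ is bounded. The set $p(gj(F))$ lies uniformly close to $b$. Since $H$ is commensurated, $gj(F)$ is at finite Hausdorff distance from $j(F)$. So for each $y\in F$ there is $x\in gj(F)$ with $d(x,j(y))$ bounded in terms of $|b|$. By ($*$), the distance $d(jq(x),j(y))$ is bounded in terms of $|b|$. Hence so is $d(q(x),y)$.

\medskip
\noindent\underline{Claim 2:} \emph{For each size $(\psi,r)$ there is a size $(\psi',r')$ such that the preimage of each box of the first size contracts in the preimage of the concentric box of the second.}

Let $A$ be the preimage of the box about $(y,b)$, and choose $g$ as before. Since $A\subseteq X_{|b|+r}$, the diameter of $A$ is bounded in terms of $|b|$, by ($*$). Moreover $g^{-1}A$ lies in a slab $X_{r_1}$, with $r_1$ depending only on $r$.

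Translating the homotopy in ($*$) by $g$, we deform the inclusion of $A$ to the map $gjqg^{-1}$, with tracks bounded in terms of $r$ alone. The set $q(g^{-1}A)$ has diameter bounded in terms of $|b|$. Contract it in $F$ using uniform contractibility, and apply $gj$.

The first homotopy changes $p$ by an amount bounded in terms of $r$, and the second stays in $gj(F)$. So the whole contraction projects into the $r'$-ball about $b$, with $r'$ depending only on $r$. It lies in $X_{|b|+r'}$, and its diameter is bounded in terms of $|b|$. By ($*$), the diameter of its $q$-image is also bounded in terms of $|b|$. This proves the claim.

\medskip
The union of the boxes of size $(\psi,r)$ centered in one box of that size lies in the concentric box of size $(2\psi(\cdot+r),2r)$. The two claims therefore give an increasing sequence of sizes whose boxes $W_k(y,b)$ satisfy conditions (b) and (c) of Lemma \ref{lem:pullback}.

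\emph{Step 3: Compression.} Consider the following countably many relations on $F\times B$:
\begin{enumerate}
\item[(i)] $\{(w,w')\mid w'\in W_k(w)\}$, for $k\ge0$;
\item[(ii)] $\{(f(x),f(x'))\mid d(x,x')\le k\}$, for $k\ge0$;
\item[(iii)] $(f\times f)(R_X(\lambda,S))$, for $\lambda\in\Lambda$ and finite $S\subseteq\Lambda$.
\end{enumerate}
For $E$ of type (i) or (ii), both $E^B$ and each $E^F(C)$ with $C$ compact consist of pairs at bounded distance. For type (ii), this holds because $p$ is controlled and by ($*$). So $E^B\tends\id$ and $E^F(C)\tends\id$.

For $E$ of type (iii), the relation $E^B$ differs from $R_B(\lambda,S)$ by a bounded amount, so $E^B\tends\lambda_B$. Suppose $\lambda g\in g'S$ and $p(gx_0)$ lies in a compact set $C$. Since $E^B$ is proper, both $|gb_0|$ and $|g'b_0|$ are bounded. Hence $g=hu$ and $g'=h'u'$, with $h,h'\in H$ and with $u,u'$ in a finite set $U$ depending only on $E$ and $C$. Then $\lambda h\in h'\,USU^{-1}$. By ($*$), the points $q(gx_0)$ and $q(g'x_0)$ are at bounded distance from $hy_0$ and $h'y_0$. Thus the pairs in $E^F(C)$ lie within bounded distance of pairs in $R_F(\lambda,USU^{-1})$, and $E^F(C)\tends\lambda_F$.

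Theorem \ref{thm:compress} now gives a $\cZ$-compactification of $F\times B$ in which the relations (i) and (ii) tend to the identity and the relations (iii) tend to $\lambda_F*\lambda_B$. If one factor is a point, the given compactification of the other already has these properties. By (i), Lemma \ref{lem:pullback} yields a $\cZ$-compactification of $X$ with boundary $\partial F*\partial B$. It is small by (ii) and $\Lambda$-invariant by (iii).
\end{proof}

\subsection{Polycyclic groups and extensions}

We need the following theorem of Kropholler, Mart\'inez-P\'erez and Nucinkis. Its structural part rests on work of Bieri and Strebel \cite{BiSt82}.

\begin{theorem}[{\cite[Theorem 1.1]{KMN09}}]\label{thm:KMN}
An elementary amenable group $G$ has type $FP_\infty$ if and only if it is virtually of Type F. In that case $G$ has a cocompact classifying space for proper actions, and one of the following holds.
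\begin{enumerate}
\item $G$ is virtually polycyclic.
\item There are a normal subgroup $L$ with $G/L$ virtually abelian, a finitely generated virtually nilpotent subgroup $N\le L$, and an element $t\in G$, such that $t^{-1}Nt\le N$ and $L=\bigcup_{k\ge0}t^kNt^{-k}$.
\end{enumerate}
\end{theorem}

A cocompact proper $G$-CW complex is $G$-homotopy equivalent to a cocompact simplicial one. So these groups, which include the virtually polycyclic groups, satisfy hypothesis (1) of Theorem \ref{thm:step}.

\begin{proposition}\label{prop:polycyclic}
Let $P$ be a commensurated virtually polycyclic subgroup of $\Lambda$, of Hirsch length $n$. Then $P$ has a $\Lambda$-invariant $\cZ$-structure with boundary $S^{n-1}$.
\end{proposition}

\begin{proof}
We use induction on $n$. For $n=0$, use a point. Otherwise, choose a finite-index subgroup $P_0\le P$ whose first Betti number $k$ is as large as possible. Then $1\le k\le n$. Let $H$ be the kernel of $P_0\to H_1(P_0;\Q)$, so that $P_0/H\cong\Z^k$.

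If $P_1\le P_0$ has finite index, then $H_1(P_1;\Q)\to H_1(P_0;\Q)$ is onto, and hence an isomorphism by the choice of $k$. So the kernel of $P_1\to H_1(P_1;\Q)$ is $H\cap P_1$. Each $\lambda\in\Lambda$ conjugates some finite-index subgroup $P_1$ of $P_0$ onto another one, $P_2$, and therefore conjugates $H\cap P_1$ onto $H\cap P_2$. Thus $H$ is commensurated.

By induction, $H$ has a $\Lambda$-invariant $\cZ$-structure with boundary $S^{n-k-1}$. By Lemma \ref{lem:bases}(2) and Theorem \ref{thm:step}, $P_0$ has one with boundary $S^{n-k-1}*S^{k-1}=S^{n-1}$. Now apply Theorem \ref{thm:step} to $P_0\le P$, with $B$ a point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:extension}]
Take $\Lambda=G$. If $H$ is virtually polycyclic, it has a $G$-invariant $\cZ$-structure by Proposition \ref{prop:polycyclic}. If $H$ is hyperbolic, the Gromov compactification of a suitable Rips complex is a $\cZ$-structure \cite{BeMe91}. It is $G$-invariant by Lemma \ref{lem:bases}(1), applied to the pair $1\le H$. The space underlying an $\EZ$-structure on $G/H$ is a $(G,H)$-base. Theorem \ref{thm:step} applies, with $X$ the universal cover of a finite simplicial $K(G,1)$.
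\end{proof}

\subsection{The remaining amenable groups}

Suppose $G$ is as in Theorem \ref{thm:KMN}(2). The subgroup $L\langle t\rangle$ need not be commensurated, so we first improve $t$. Write $x^g=g^{-1}xg$. Call $t\in G$ \emph{absorbing} if there is a finitely generated $N\le L$ with $N^t\le N$ and $L=\bigcup_{k\ge0}t^kNt^{-k}$. Replacing $N$ by some $t^kNt^{-k}$, we can make it contain any given finite subset of $L$. Every finitely generated subgroup of $L$ is virtually nilpotent, so all of its subgroups are finitely generated.

\begin{lemma}\label{lem:central}
There is an absorbing element whose image in $G/L$ is central.
\end{lemma}

\begin{proof}
We first show that if $s$ and $t$ are absorbing and commute modulo $L$, then $st$ is absorbing. Write $st=tsc$ with $c\in L$. Choose a subgroup $N$ for $t$ with $c\in N$, and a subgroup $N'$ for $s$ with $N\le N'$. The group $M$ generated by the $N^{s^i}$, $i\ge0$, lies in $N'$, so it is finitely generated. Clearly $M^s\le M$. By induction on $i$,
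\[
N^{s^it}=\big(N^{s^{i-1}t}\big)^{sc}\le M^{sc}\le M,
\]
so $M^t\le M$.

Let $\Sigma$ be the monoid generated by $s$, $t$ and $M$. Then $M^\sigma\le M$ for all $\sigma\in\Sigma$. The identities $st=t(sc)$ and $mt=t\,m^t$ show that $\Sigma t\subseteq t\Sigma$, and hence that $(st)^k\in t^k\Sigma$. Given $x\in L$, choose $k$ with $x^{t^k}\in N$. Then $x^{(st)^k}\in M$. So $st$ is absorbing.

Now let $A$ be an abelian normal subgroup of finite index in $G/L$. Positive powers and conjugates of absorbing elements are absorbing, so there is an absorbing $t$ with image in $A$. Let $g_1,\dots,g_m\in G$ represent the cosets of $A$. By the first part, $t^{g_1}\cdots t^{g_m}$ is absorbing, and its image in $G/L$ is central.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:amenable}]
Clearly (1) implies (2). Suppose $G$ acts geometrically on an AR $X$. By (U1), each Rips complex of $G$ maps to $X$, and a partition of unity maps $X$ back to a Rips complex. The composite is homotopic to the inclusion within a larger Rips complex. So each Rips complex contracts in a larger one, and $G$ has type $FP_\infty$ by Brown's criterion \cite{Bro87}. By Theorem \ref{thm:KMN}, (2) implies (3).

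Assume (3), and take $\Lambda=G$. If $G$ is virtually polycyclic, Proposition \ref{prop:polycyclic} applies. Otherwise we are in case (2) of Theorem \ref{thm:KMN}, and $L$ is not finitely generated. Choose $t$ as in Lemma \ref{lem:central}, with a corresponding subgroup $N$. The group $H=L\langle t\rangle$ is normal in $G$. We climb the chain $N\le H\le G$.

For $g\in G$, both $N$ and $N^g$ lie in some $t^kNt^{-k}$. All three groups are virtually polycyclic of the same Hirsch length, say $a$, so both inclusions have finite index. Thus $N$ is commensurated in $G$. By Proposition \ref{prop:polycyclic}, it has a $G$-invariant $\cZ$-structure with boundary $S^{a-1}$.

No power $t^i$ with $i>0$ lies in $L$, since then $L=\langle N,t^i\rangle$ would be finitely generated. So $H=L\rtimes\langle t\rangle$ is an ascending HNN extension of $N$. It has type $FP_\infty$, so Theorem \ref{thm:KMN} applies to it. The index of $N^t$ in $N$ is finite, and it exceeds $1$ because $L\ne N$. The Bass-Serre tree is therefore an $(H,N)$-base whose boundary is a Cantor set $\mathcal C$. By Lemma \ref{lem:bases}(1) and Theorem \ref{thm:step}, $H$ has a $G$-invariant $\cZ$-structure with boundary $S^{a-1}*\mathcal C$.

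Finally, $G/H$ is finitely generated and virtually abelian, so it acts geometrically on a Euclidean space $\R^b$, where $b=n-a-1\ge0$. This space is a $(G,H)$-base, and the action extends to its radial compactification. By Theorem \ref{thm:step}, $G$ has a $G$-invariant $\cZ$-structure, that is, an $\EZ$-structure. Its boundary is $S^{a-1}*\mathcal C*S^{b-1}\cong S^{n-2}*\mathcal C$.
\end{proof}

\begin{remark}
Theorem \ref{thm:lie} does not give $\EZ$-structures on nonuniform lattices such as $SL_n(\Z)$. They act on the closed ball, but not cocompactly on its interior, and our argument does not show how to compactify a cocompact core. That case is not settled here.
\end{remark}

\begin{thebibliography}{GuMo19}

\bibitem[Bes96]{Bes96} M. Bestvina, \emph{Local homology properties of boundaries of groups}, Michigan Math. J. \textbf{43} (1996), 123--139.

\bibitem[BeMe91]{BeMe91} M. Bestvina and G. Mess, \emph{The boundary of negatively curved groups}, J. Amer. Math. Soc. \textbf{4} (1991), 469--481.

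\bibitem[BiSt82]{BiSt82} R. Bieri and R. Strebel, \emph{A geometric invariant for nilpotent-by-abelian-by-finite groups}, J. Pure Appl. Algebra \textbf{25} (1982), 1--20.

\bibitem[BrHa99]{BrHa99} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[Bro87]{Bro87} K. S. Brown, \emph{Finiteness properties of groups}, J. Pure Appl. Algebra \textbf{44} (1987), 45--75.

\bibitem[Dah03]{Dah03} F. Dahmani, \emph{Classifying spaces and boundaries for relatively hyperbolic groups}, Proc. London Math. Soc. \textbf{86} (2003), 666--684.

\bibitem[Dra06]{Dra06} A. N. Dranishnikov, \emph{On Bestvina-Mess formula}, Contemp. Math. \textbf{394} (2006), 77--85.

\bibitem[FaLa05]{FaLa05} F. T. Farrell and J.-F. Lafont, \emph{EZ-structures and topological applications}, Comment. Math. Helv. \textbf{80} (2005), 103--121.

\bibitem[GHP24]{GHP24} C. R. Guilbault, B. B. Healy and B. Pietsch, \emph{Group boundaries for semidirect products with $\Z$}, Groups Geom. Dyn. \textbf{18} (2024), 869--919.

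\bibitem[GuMo19]{GuMo19} C. R. Guilbault and M. A. Moran, \emph{Proper homotopy types and $\cZ$-boundaries of spaces admitting geometric group actions}, Expo. Math. \textbf{37} (2019), 292--313.

\bibitem[GMS22]{GMS22} C. R. Guilbault, M. A. Moran and K. Schreve, \emph{Compressible spaces and $\EZ$-structures}, Fund. Math. \textbf{256} (2022); arXiv:2007.07764.

\bibitem[GMT19]{GMT19} C. R. Guilbault, M. A. Moran and C. J. Tirel, \emph{Boundaries of Baumslag-Solitar groups}, Algebr. Geom. Topol. \textbf{19} (2019); arXiv:1808.07923.

\bibitem[Hoc65]{Hoc65} G. Hochschild, \emph{The structure of Lie groups}, Holden-Day, 1965.

\bibitem[Kas88]{Kas88} G. G. Kasparov, \emph{Equivariant KK-theory and the Novikov conjecture}, Invent. Math. \textbf{91} (1988), 147--201.

\bibitem[KMN09]{KMN09} P. H. Kropholler, C. Mart\'inez-P\'erez and B. E. A. Nucinkis, \emph{Cohomological finiteness conditions for elementary amenable groups}, J. Reine Angew. Math. \textbf{637} (2009), 49--62.

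\bibitem[Mor16]{Mor16} M. A. Moran, \emph{Finite-dimensionality of $\cZ$-boundaries}, Groups Geom. Dyn. \textbf{10} (2016), 819--824.

\bibitem[OsPr09]{OsPr09} D. Osajda and P. Przytycki, \emph{Boundaries of systolic groups}, Geom. Topol. \textbf{13} (2009), 2807--2880.

\bibitem[Tir11]{Tir11} C. J. Tirel, \emph{$\cZ$-structures on product groups}, Algebr. Geom. Topol. \textbf{11} (2011), 2587--2625.

\end{thebibliography}

\end{document}
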